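\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}\quad}

\begin{document}

\begin{center}
{\Large\bf The Hamiltonian structures of the dispersionless\\[4pt]
Toda hierarchy without axial symmetry}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The dispersionless Toda equations form the radial sector of a two-component system in $m$ space dimensions, the time-harmonic flow of Bordemann and Hoppe. For every $m\ge2$, all local Hamiltonian structures of this system are found, with no restriction on their order. They correspond bijectively to the self-adjoint symmetries of the Laplacian in $m+1$ dimensions. They thus form an infinite-dimensional space, and any two are compatible. One of them reduces to the structure of Fairlie and Strachan, whose Legendre densities become arbitrary harmonic polynomials. No other motion in the Euclidean family of Bordemann and Hoppe has a second local Hamiltonian structure.
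\end{abstract}

\section*{1. Introduction}

The subject of this paper is the system
\begin{equation}
S_t=\frac w\rho\,,\qquad \rho_t=\nabla^2S\,,\qquad w=1+\nabla S\cdot\nabla S\,,
\label{sys}
\end{equation}
for two functions of $t$ and $y\in\mathbb R^m$, where $m\ge2$. Scalar products and $\nabla^2$ are formed with a constant metric of any signature, and $\rho w\neq0$ throughout. There are two reasons for studying it. The first is that it arises in several settings:

\smallskip
$\bullet$ It governs the level sets of a harmonic function, and is a large-volume limit of the motion of a Euclidean brane \cite{BH}.

$\bullet$ For $m=2$ it is a form of the $SU(\infty)$ Nahm equations \cite{Ward,Hoppe}.
\smallskip

\noindent The second is that it contains the dispersionless Toda equations. Take $m=2$, the metric $-dy_1^2-dy_2^2$, and fields that depend on $y$ only through $P=(y_1^2+y_2^2)/4$. The second equation in (\ref{sys}) allows one to define $x$ by
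\begin{equation}
dx=\rho\,dP-PS_P\,dt\,,
\label{x}
\end{equation}
and with $x,t$ as independent variables one finds
\begin{equation}
S_t=P_x\,,\qquad P_t=PS_x\,.
\label{toda}
\end{equation}

Fairlie and Strachan \cite{FS} put $S=u+v$, $P=uv$, and showed that the hierarchy of (\ref{toda}) is Hamiltonian for the flat metric $2\,du\,dv/(uv)$. Their Hamiltonian densities are the axially symmetric harmonic polynomials in three variables, and are in involution.

Much more is known in one space dimension. Olver and Nutku \cite{ON} gave four Hamiltonian operators for polytropic gas dynamics, Li \cite{Li} obtained compatible brackets for Lax equations on Poisson algebras, including (\ref{toda}), and multi-component versions are treated in \cite{FS2,QZ}. For (\ref{sys}) the closest work is that of Bordemann and Hoppe \cite{BH}. They gave one Hamiltonian structure, the canonical one. They showed that harmonic functions yield charges in involution for it, and suggested that these charges are complete.

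Here the structure of \cite{FS} is extended to (\ref{sys}), in every dimension and with no symmetry imposed, and then all other local Hamiltonian structures of (\ref{sys}) are determined. When $m=2$, for example, there are $35$ independent structures at the first level above the canonical one and $165$ at the next. The charges are shown to be complete among local functionals. For $m=2$ some individual brackets may be obtainable by reducing those of \cite{Li}. The classification, and the non-canonical brackets for $m\geq3$, are new as far as I know. No classification is claimed for the one-dimensional system (\ref{toda}) itself.

The linearisation of (\ref{sys}) is due to \cite{Ward,Hoppe,BH}, and the symmetry algebra of the Laplacian to Eastwood \cite{E}. Composing a Poisson operator with a recursion operator is a standard device \cite{Olver}. The view that Hamiltonian operators belong to an equation, rather than to one evolutionary form of it, is developed in \cite{KKVV}.

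Section 2 deals with the conserved densities, and section 3 with the flows and the symmetry operators. Section 4 contains the main theorem and its reduction to (\ref{toda}). Section 5 shows that the theorem has no counterpart for the other motions of \cite{BH}. An existence argument is left to the appendix.

\section*{2. Conservation laws}

A \emph{local} expression is a smooth function of $y$, the fields and finitely many of their $y$-derivatives, defined on a connected open set. A local operator is a matrix differential operator with such coefficients. As in \cite{Olver}, functionals are taken modulo divergences.

Put $X=(y,z)$ and $\Delta=\nabla_y^2+\partial_z^2$. Solutions of $\Delta h=0$ will be called harmonic whatever the signature. For any function $h(X)$ write
\[
\hat h(y)=h(y,S(y))\,,\qquad
Nh=\widehat{h_z}-\nabla S\cdot\widehat{\nabla_yh}
=w\,\widehat{h_z}-\nabla S\cdot\nabla\hat h\,.
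\]
If $S$ depends on a parameter $s$ and $h$ does not, the chain rule gives
\begin{equation}
\partial_s(Nh)=S_s\,\widehat{\Delta h}-\nabla\cdot\big(S_s\widehat{\nabla_yh}\big)\,.
\label{var}
\end{equation}

Define the time function $\tau(X)$ by $\tau(y,S(y,t))=t$, so that $\widehat{\tau_z}=1/S_t$ and $\widehat{\nabla_y\tau}=-\nabla S/S_t$. The first equation in (\ref{sys}) says that $\rho=N\tau$. By (\ref{var}), the second then says that
\[
\Delta\tau=0\,.
\]
Call a derivative \emph{parametric} if it contains $\partial_z$ at most once. Finitely many parametric derivatives of a harmonic polynomial may be prescribed freely at a point. A local expression in $S,\rho$ is a function of $X$ and finitely many parametric derivatives of $\tau$. An operator is in \emph{normal form} if it involves only parametric derivatives. Modulo operators $A\Delta$, every operator has a unique normal form.

Now let
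\[
H_h=\int\rho\,\hat h\;d^my\,,\qquad
\delta H_h=\Big(\frac{\delta H_h}{\delta S},\frac{\delta H_h}{\delta\rho}\Big)
=(\rho\,\widehat{h_z},\,\hat h)\,.
\]
From (\ref{sys}) one has $(\rho\hat h)_t=\nabla\cdot(\hat h\nabla S)+Nh$. By (\ref{var}) the variational derivative of $Nh$ is $\widehat{\Delta h}$. So $H_h$ is conserved exactly when $h$ is harmonic, as was found in \cite{BH}.

A slightly stronger statement will be needed. The adjoint of the linearisation of (\ref{sys}) is
\begin{equation}
\xi^2_t=\frac w{\rho^2}\,\xi^1\,,\qquad
\xi^1_t=2\nabla\cdot\Big(\frac{\xi^1}\rho\nabla S\Big)-\nabla^2\xi^2\,.
\label{adj}
\end{equation}
Along a solution of (\ref{sys}), define $h(X)$ by $\xi^2=\hat h$. The first equation becomes $\xi^1=\rho\widehat{h_z}$, and the second becomes $\Delta h=0$. Hence the solutions of (\ref{adj}) are exactly the covectors $\delta H_h$ with $h$ harmonic.

The polynomial densities have the generating function
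\begin{equation}
\mathcal H(\lambda)=\int\frac{\rho\;d^my}
{\big[\,1-2\lambda\cdot X+(\lambda\cdot\lambda)(X\cdot X)\,\big]^{(m-1)/2}}
\bigg|_{z=S}\,,\qquad\lambda\in\mathbb R^{m+1}.
\label{gen}
\end{equation}
Indeed, for $\lambda\cdot\lambda\ne0$ the kernel is a multiple of a Newtonian potential, so its Taylor coefficients in $\lambda$ are harmonic polynomials. For complex null $\lambda$ its term of degree $n$ is a non-zero multiple of $(\lambda\cdot X)^n$, and such powers span the harmonic polynomials. In the Toda case $X\cdot X=(u-v)^2$, and taking $\lambda$ along the $z$-axis gives the Legendre generating function of \cite{FS}.

Harmonic functions cannot have compact support, so a substitute is useful. Call $h$ \emph{$S$-harmonic} if $\Delta h$ vanishes to infinite order on the graph of $S$. Since $w\ne0$, the graph is non-characteristic. All derivatives of such an $h$ on the graph are therefore given by local operators applied to $\hat h$ and $\widehat{h_z}$. By Borel's lemma these two functions may be chosen freely. Thus every compactly supported covector at $(S,\rho)$ equals $\delta H_h$ for a compactly supported $S$-harmonic $h$. Such an $h$ will be called a \emph{test function at $S$}. Its Taylor polynomials at any point of the graph are harmonic, so harmonic polynomials realise every finite jet of a covector.

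If one of $h,k$ has compact support, Green's formula reads
\begin{equation}
\omega(h,k):=\int(\hat h\,Nk-\hat k\,Nh)\,d^my
=\int_{z<S}(h\Delta k-k\Delta h)\,d^{m+1}X\,.
\label{green}
\end{equation}
Regarded as a functional of $S$, this has the variational derivative
\begin{equation}
\frac{\delta\omega(h,k)}{\delta S}=\hat h\,\widehat{\Delta k}-\hat k\,\widehat{\Delta h}\,.
\label{stat}
\end{equation}
In particular \emph{it is stationary at $S_0$ if $h$ and $k$ are $S_0$-harmonic}.

\section*{3. Commuting flows and symmetry operators}

For harmonic $\phi$, the translations $\tau\mapsto\tau-s\phi$ preserve the Laplace equation and commute with one another. By (\ref{var}) they act on the fields as the flows
\begin{equation}
V_\phi:\qquad S_s=\frac w\rho\,\hat\phi\,,\qquad
\rho_s=\nabla\cdot(\hat\phi\,\nabla S)-N\phi\,.
\label{flow}
\end{equation}
These make up the hierarchy, and $V_1$ is (\ref{sys}). The passage from $S$ to $\tau$ is a point transformation. So, along any solution, the solutions of the linearisation of (\ref{sys}) are exactly the $V_\phi$ with $\phi$ harmonic.

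Formula (\ref{flow}) defines a vector field for every smooth $\phi$, and one integration by parts gives
\begin{equation}
V_\phi H_h=\omega(\phi,h)\,.
\label{pair}
\end{equation}
By (\ref{stat}), every $H_h$ with $h$ harmonic is conserved by the whole hierarchy.

A \emph{symmetry} of $\Delta$ is a differential operator $D$ such that $\Delta D=D'\Delta$ for some differential operator $D'$. It preserves both harmonic and $S$-harmonic functions. The symmetries, modulo operators $A\Delta$, form an algebra $\cA$.

The following facts are due to Eastwood \cite{E}. They hold for $m+1\geq3$, in any signature, and on any connected open set. The algebra $\cA$ is generated by the identity and the operators
\[
K=\zeta^i\partial_i+\frac{m-1}{2(m+1)}\,\partial_i\zeta^i\,,
\]
where $\zeta$ is a conformal Killing vector. In particular its elements have polynomial coefficients. The principal symbols of order $s$ are the conformal Killing tensors of valence $s$. They are spanned by products of $s$ symbols of order one, and form a space of dimension
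\begin{equation}
d_s=\frac{(m+s-2)!\,(m+s-1)!\,(m+2s-1)(m+2s)(m+2s+1)}{s!\,(s+1)!\,(m-1)!\,(m+1)!}\,.
\label{dim}
\end{equation}

Taking formal adjoints in $\Delta D=D'\Delta$ gives $\Delta D'^*=D^*\Delta$. So $D^\dagger=D'^*$ is again a symmetry, and $\dagger$ is an anti-involution of $\cA$. It multiplies symbols of order $s$ by $(-1)^s$, and $K^\dagger=-K$. Let
\[
\cA^+=\{D\in\cA:\ D^\dagger=D\}\,.
\]
By induction on the order, $\cA^+$ is spanned by the elements
\begin{equation}
K_1K_2\cdots K_s+K_s\cdots K_2K_1\,,\qquad s=0,2,4,\dots
\label{span}
\end{equation}
Its elements of order at most $2k$ form a space of dimension $d_0+d_2+\dots+d_{2k}$.

\hd{Lemma 1.} {\it If $D$ is a symmetry and $h,k$ are test functions at $S$, then $\omega(Dh,k)=\omega(h,D^\dagger k)$.}

\hd{Proof.} By (\ref{green}), $\omega(Dh,k)=\int_{z<S}(Dh\,\Delta k-k\,D'\Delta h)$. Both $\Delta h$ and $\Delta k$ vanish to infinite order on the boundary, so integration by parts produces no boundary terms. The integral becomes $\int_{z<S}(h\,D^*\Delta k-D'^*k\,\Delta h)$. As $D^*\Delta=\Delta D'^*$, this is $\omega(h,D^\dagger k)$. \hfill$\square$

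\medskip
The next lemma is an operator version of the linearity of higher symmetries of linear equations, for which see \cite{SS}.

\hd{Lemma 2.} {\it Let $D[\tau]=\sum c_\alpha\partial^\alpha$ be in normal form, with coefficients depending smoothly on $X$ and finitely many parametric derivatives $\tau_\gamma$. Suppose that $D[\tau]h$ is harmonic whenever $\tau$ and $h$ are. Then $D[\tau]$ is a fixed element of $\cA$.}

\hd{Proof.} Replace $\tau$ by $\tau+s\phi$ and differentiate at $s=0$. It follows that
\[
B(h,\phi)=\sum c_{\alpha\gamma}\,\partial^\alpha h\,\partial^\gamma\phi\,,\qquad
c_{\alpha\gamma}=\frac{\partial c_\alpha}{\partial\tau_\gamma}\,,
\]
is harmonic for all harmonic $h$ and $\phi$. Suppose that some $c_{\alpha\gamma}$ is not identically zero, and let $k$ be the largest value of $|\alpha|+|\gamma|$ for which this happens. Choose $\tau$ and a point at which the polynomial
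\[
b(\xi,\eta)=\sum_{|\alpha|+|\gamma|=k}c_{\alpha\gamma}\,\xi^\alpha\eta^\gamma
\]
is non-zero. Take $h=e^{r\xi\cdot X}$ and $\phi=e^{r\eta\cdot X}$, with $\xi,\eta$ complex null vectors. The coefficient of $r^{k+2}$ in $\Delta B=0$ gives $(\xi\cdot\eta)\,b(\xi,\eta)=0$.

Since $m+1\ge3$, the complex null cone is irreducible, and so is its product with itself. The function $\xi\cdot\eta$ is not identically zero on this product, so $b$ vanishes there. But $b$ has degree at most one in each of $\xi_z$ and $\eta_z$. Hence $b=0$, a contradiction.

Locally, therefore, the $c_\alpha$ depend only on $X$. Write $\Delta D=D'\Delta+R$ with $R$ in normal form. Then $R$ annihilates all harmonic polynomials, so $R=0$ and $D$ is a symmetry. Its coefficients are polynomial, so it is the same throughout the connected domain. \hfill$\square$

\section*{4. The Hamiltonian structures of the hierarchy}

A skew-adjoint local operator $\cP$ is Hamiltonian if the bracket $\{F,G\}=\int\delta F\cdot\cP\,\delta G\,d^my$ obeys the Jacobi identity. Two such operators are compatible if their sum is Hamiltonian. The following standard facts will be used \cite{Olver,KKVV}. The Jacobi expression at given fields depends only on the variational derivatives of the three functionals at those fields. A Hamiltonian flow preserves its operator. A flow that preserves $\cP$ has the property that $\cP$ maps solutions of the adjoint linearised system to solutions of the linearised system.

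For $D\in\cA$ define $\cP_D$ at the fields $(S,\rho)$ by
\begin{equation}
\cP_D\,\delta H_h=V_{Dh}\qquad\text{for all $S$-harmonic }h\,.
\label{def}
\end{equation}
To apply it to a covector $\xi$, put $\hat h=\xi^2$ and $\widehat{h_z}=\xi^1/\rho$, compute the higher derivatives of $h$ on the graph from $\Delta h=0$, and substitute $\phi=Dh$ in (\ref{flow}). Thus $\cP_D$ is a local operator, rational in the fields and their derivatives, with only powers of $\rho$ and $w$ in the denominators.

\hd{Theorem 1.} {\it Let $m\ge2$.

{\rm(a)} For every $D\in\cA^+$ the operator $\cP_D$ is Hamiltonian and is preserved by the whole hierarchy. Any two of these operators are compatible. The functionals $H_h$, with $h$ harmonic, are in involution for all of them.

{\rm(b)} Conversely, every skew-adjoint local operator preserved by the single flow {\rm(\ref{sys})} equals $\cP_D$ for exactly one $D\in\cA^+$.

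{\rm(c)} Let $D\in\cA^+$ be non-zero and let $\phi$ be analytic and harmonic. Near any point $X$ at which the principal symbol of the normal form of $D$ is non-zero, there is a harmonic $h$ with $V_\phi=\cP_D\,\delta H_h$.}

\hd{Proof.} (a) Fix fields $(S_0,\rho_0)$ and test functions $h,k,l$ at $S_0$. For any $D\in\cA$, equations (\ref{pair}), (\ref{def}) and Lemma 1 show that at these fields
\begin{equation}
\{H_h,H_k\}=\omega(Dk,h)=-\omega(D^\dagger h,k)\,,\qquad
\{H_k,H_h\}=\omega(Dh,k)\,.
\label{br}
\end{equation}
The pairing $\omega$ is non-degenerate on the data $(\hat h,Nh)$, and $S_0$ is arbitrary. So $\cP_D$ is skew-adjoint if and only if $D\in\cA^+$.

At neighbouring fields $k$ need not be $S$-harmonic. However, $\cP_D\delta H_k-V_{Dk}$ is a linear combination of derivatives of $\Delta k$ evaluated on the graph of $S$. It therefore vanishes to infinite order at $S=S_0$. Hence the functionals $\{H_h,H_k\}$ and $\omega(Dk,h)$ have the same variational derivative at $(S_0,\rho_0)$, and by (\ref{stat}) this is zero. It follows that
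\[
\{\{H_h,H_k\},H_l\}=0\quad\text{at }(S_0,\rho_0)\,,
\]
and likewise for the cyclic permutations. The three covectors $\delta H_h,\delta H_k,\delta H_l$ are arbitrary compactly supported ones, so the Jacobi identity holds. Compatibility follows because $\cP_D$ is linear in $D$.

For harmonic $\phi$, the functional $V_\phi H_h=\omega(\phi,h)$ is also stationary at $S_0$. So each term of
\[
V_\phi\{H_h,H_k\}-\{V_\phi H_h,H_k\}-\{H_h,V_\phi H_k\}
\]
vanishes at $(S_0,\rho_0)$. This expression is the Lie derivative of $\cP_D$ evaluated on $\delta H_h$ and $\delta H_k$, so $V_\phi$ preserves $\cP_D$.

Finally, if $h$ and $k$ are harmonic, then $\{H_h,H_k\}=\omega(Dk,h)$ at all fields. By (\ref{stat}) its density has zero variational derivative, and so is a divergence.

(b) Let $\cP$ be such an operator, and consider the solution of (\ref{sys}) given by a harmonic $\tau$. For harmonic $h$ the covector $\delta H_h$ solves (\ref{adj}). So $\cP\,\delta H_h$ solves the linearised system, and equals $V_\phi$ for a harmonic $\phi$. By (\ref{flow}),
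\[
\hat\phi=\frac\rho w\,(\cP\,\delta H_h)^1\,,
\]
where the superscript denotes the first component. The right-hand side has the form $D[\tau]h$ considered in Lemma 2. Hence $\phi=Dh$ for a fixed $D\in\cA$.

Harmonic polynomials $\tau$ and $h$ realise all finite jets of the fields and of the covector, so $\cP=\cP_D$. By (\ref{br}), $D\in\cA^+$. If $\cP_D=0$ then $D$ annihilates all harmonic polynomials and is zero in $\cA$, which gives uniqueness.

(c) By (\ref{def}) it is enough to solve $\Delta h=0$, $Dh=\phi$. This is done in the appendix. \hfill$\square$

\medskip
The local Hamiltonian structures of (\ref{sys}) are thus listed by (\ref{span}) and counted by (\ref{dim}). For $m=2$ one has $d_0,d_2,d_4,\ldots=1,35,165,\ldots$. Note that the Jacobi identity was not assumed in (b). It is a consequence of invariance.

Three members of the family deserve mention. With $E=X^i\partial_i$ the Euler operator, they come from
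\[
D_0=1\,,\qquad D_1=\partial_z^2\,,\qquad D_2=\partial_z\Big(E+\frac m2-1\Big)\,.
\]
The last is $\frac12(\partial_zK+K\partial_z)$ for the dilation $K=E+\frac12(m-1)$, so all three lie in $\cA^+$. The first gives
\[
\cP_{D_0}=\begin{pmatrix}0&w/\rho\\-w/\rho&2\nabla S\cdot\nabla+\nabla^2S\end{pmatrix},
\]
which is the canonical structure of \cite{BH}, with $q=\rho^2/2w$ conjugate to $S$. For the second, (\ref{br}) gives $\omega(h_z,k_z)$. Since $N(h_z)=-\nabla\cdot\widehat{\nabla_yh}$ for $S$-harmonic $h$, this is
\[
\{F,G\}_{D_1}=\int\frac{G_S\,\nabla\cdot A_F-F_S\,\nabla\cdot A_G}\rho\;d^my\,,\qquad
A_F=\nabla F_\rho-\frac{F_S}\rho\nabla S\,,
\]
where the subscripts $S,\rho$ denote variational derivatives.

For these three operators the polynomial flows have polynomial Hamiltonians. If $h_n$ is a homogeneous harmonic polynomial of degree $n$, there is one of degree $n+1$ with $\partial_zh_{n+1}=h_n$. It is $\int_0^zh_n\,dz+g(y)$, where $\nabla^2g=-\partial_zh_n(y,0)$. Choosing $h_{n+2}$ in the same way, one obtains from (\ref{def}) the recursion
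\begin{equation}
V_{h_n}=\cP_{D_0}\delta H_{h_n}
=\frac1{n+m/2}\,\cP_{D_2}\delta H_{h_{n+1}}
=\cP_{D_1}\delta H_{h_{n+2}}\,.
\label{lenard}
\end{equation}

\hd{Proposition 1.} {\it In the radial sector {\rm(\ref{x})}, the operator $\cP_{D_2}$ is the Hamiltonian structure of {\rm(\ref{toda})} defined by the metric $2\,du\,dv/(uv)$.}

\hd{Proof.} The covectors $\delta H_h$, with $h$ harmonic and axially symmetric, realise all finite jets of radial covectors. It is therefore enough to compare the flows they generate.

Such an $h$ satisfies $h_{SS}=(Ph_P)_P$, or equivalently $(uh_u)_u=(vh_v)_v$. The common value of the last two expressions is
\[
\cQ=\partial_S(Sh_S+2Ph_P)=D_2h\,.
\]
Put $\cF=uvh_{uv}$. Then $\cF_u=v\cQ_v$ and $\cF_v=u\cQ_u$, that is, $\cF_S=P\cQ_P$ and $\cF_P=\cQ_S$. The flow of $\int h\,dx$ for the given metric is
\[
u_s=u\,(vh_v)_x=\cF u_x+\cQ u_t\,,\qquad v_s=v\,(uh_u)_x=\cF v_x+\cQ v_t\,.
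\]
At fixed $P$ this becomes $S_s=\cQ w/\rho$ and $x_s=-\cF-\cQ PS_P$. Differentiating the second equation along the graph with respect to $P$ gives
\[
\rho_s=-(\cQ_S+PS_P\cQ_P)-(\hat\cQ PS_P)_P=-N\cQ+\nabla\cdot(\hat\cQ\,\nabla S)\,.
\]
The flow is therefore $V_\cQ=\cP_{D_2}\delta H_h$. \hfill$\square$

\medskip
The Legendre densities $\cQ_n=\sum_r\binom nr^2u^rv^{n-r}$ satisfy $\partial_S\cQ_{n+1}=(n+1)\cQ_n$. So for $m=2$ the middle term of (\ref{lenard}) reproduces the Hamiltonian densities $(n+1)^{-2}\cQ_{n+1}$ of \cite{FS}.

The next result confirms, for local functionals in flat space, the completeness suggested in \cite{BH}.

\hd{Proposition 2.} {\it A local functional conserved by all the polynomial flows is locally of the form $H_h$ with $h$ harmonic. Hence no other local functional commutes with all coefficients of {\rm(\ref{gen})}, for any of $\cP_{D_0},\cP_{D_1},\cP_{D_2}$.}

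\hd{Proof.} Let $F$ be such a functional. Then $\delta F$ solves (\ref{adj}), so $\delta F=\delta H_{h[\tau]}$, where $h[\tau]$ is harmonic and depends locally on $\tau$. The linearisation of $h[\tau]$ satisfies the hypothesis of Lemma 2. Locally, therefore, $h[\tau]=h_0+D\tau$ with $h_0$ harmonic and $D\in\cA$.

Put $k=h_0+D\tau$ and move the fields along $V_\phi$, with $\phi$ a harmonic polynomial. Then $\delta F=\delta H_k-s\,\delta H_{D\phi}$. Both $F$ and $H_k$ are conserved by this flow. So $\delta F$ and $\delta H_k$ satisfy the same linear evolution equation in $s$, and they agree at $s=0$. Comparing $s$-derivatives there gives $\delta H_{D\phi}=0$ for every $t$, so $D\phi=0$. As $\phi$ is arbitrary, $D=0$ and $F=H_{h_0}$. The last assertion follows from (\ref{lenard}). \hfill$\square$

\section*{5. Generalizations}

The radial sector of (\ref{sys}) exists for every $m$. Take the negative definite metric, let $r$ be the radius, and put $P=r^m/m$ and $dx=\rho\,dP-r^{2m-2}S_P\,dt$. This gives
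\[
S_t=P_x\,,\qquad P_t=(mP)^{2-2/m}S_x\,.
\]
Up to scaling these are the Gegenbauer systems of \cite{FS} with parameter $\alpha=m/2-1$. Their polynomial densities come from (\ref{gen}) with $\lambda$ on the $z$-axis.

One may also vary the equation itself. For the Euclidean metric, the motions of \cite{BH} are, when written for graphs, the canonical systems with Hamiltonian $\int\sqrt w\,f(q)\,d^my$:
\begin{equation}
S_t=\sqrt w\,f'(q)\,,\qquad q_t=\nabla\cdot\Big(\frac{f(q)}{\sqrt w}\nabla S\Big)\,.
\label{BHsys}
\end{equation}
Here $f$ is analytic on an interval, with $f,f'>0$ and $f''\neq0$. The choice $f=\sqrt{2q}$ gives (\ref{sys}), and $f=\sqrt{1+q^2}$ gives the relativistic membrane. For $m=1$ the latter is the Born--Infeld equation, which is multi-Hamiltonian \cite{ANNOV}. In higher dimensions only the harmonic case has this property.

\hd{Theorem 2.} {\it If $m\ge2$ and $ff'$ is not constant, every local operator preserved by {\rm(\ref{BHsys})} is a constant multiple of the canonical one.}

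\hd{Proof.} Let $p$ be the gradient of the time function $\tau$, and put $\sigma=p\cdot p=f'(q)^{-2}$. The system is equivalent to $\partial_i(\kappa p^i)=0$, where $\kappa=ff'$ is regarded as a function of $\sigma$ \cite{BH}. After division by $\kappa$, its linearisation $\ell$ has principal symbol
\[
Q(\xi)=\xi\cdot\xi+\beta\,(p\cdot\xi)^2\,,\qquad\beta=\frac2\kappa\frac{d\kappa}{d\sigma}\,.
\]
This form is non-degenerate, since $\kappa(1+\beta\sigma)=-f'^3/f''$. Write $\langle\xi,\eta\rangle$ for its polarisation. By continuity it suffices to work on the dense open set where $\beta$ and the coefficient of $\xi_z^2$ are non-zero. There the Cauchy--Kovalevskaya theorem allows finitely many parametric derivatives of $\tau$, and of a solution of $\ell\phi=0$, to be prescribed freely.

Compose the given operator with the inverse of the canonical one. The result maps solutions of the linearised system to solutions. It therefore defines an operator $D$ in normal form, with local coefficients, which preserves $\ker\ell$. Suppose $D\neq0$, and let $s$ be its order and $b$ its principal symbol. The commutator $[\ell,D]$ annihilates $\ker\ell$, so its symbol of order $s+1$ is divisible by $Q$. With $d_i$ denoting total derivatives, this says that
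\begin{equation}
Q_{\xi_i}\,d_ib-b_{\xi_i}\,d_iQ=0\qquad\text{when }Q(\xi)=0\,.
\label{pb}
\end{equation}

Suppose that $b$ involves derivatives of $\tau$ of order at most $r$, where $r\ge1$. The left side of (\ref{pb}) is affine in the derivatives of order $r+1$. The equation for $\tau$ allows these to be varied by $\eta^{\otimes(r+1)}$, for any complex $\eta$ with $Q(\eta)=0$. If $r\ge2$ this gives
\[
\langle\xi,\eta\rangle\sum_{|\gamma|=r}\eta^\gamma\,\frac{\partial b}{\partial\tau_\gamma}=0\,,
\]
and the sum vanishes identically, as in Lemma 2. So one may take $r=1$. The same variation then gives, for $Q(\xi)=Q(\eta)=0$,
\begin{equation}
2\langle\xi,\eta\rangle\;\eta\cdot b_p=(\eta\cdot b_\xi)(\eta\cdot Q_p)\,,
\label{first}
\end{equation}
where, with $\beta'=d\beta/d\sigma$,
\[
\eta\cdot Q_p=2(p\cdot\xi)\big[(\beta'-\beta^2)(p\cdot\xi)(p\cdot\eta)+\beta\langle\xi,\eta\rangle\big]\,.
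\]

Assume $s\ge1$, and work where $b\neq0$. Putting $\eta=\xi$ in (\ref{first}) gives $s\,b\,(\beta'-\beta^2)(p\cdot\xi)^3=0$ on the irreducible cone $Q=0$. Hence $\beta'=\beta^2$. The factor $\langle\xi,\eta\rangle$ may now be cancelled from (\ref{first}). The null vectors $\eta$ span, so on $Q=0$
\[
Y_ib=0\,,\qquad Y_i=\partial_{p_i}-\beta\,(p\cdot\xi)\,\partial_{\xi_i}\,.
\]
Using $\beta'=\beta^2$ one finds $Y_iQ=0$ and $Y_i(\beta\,p\cdot\xi)=\frac12\beta Q_{\xi_i}$. So the $Y_i$ are tangent to $Q=0$, and
\[
[Y_i,Y_j]=\tfrac12\beta\,\big(Q_{\xi_j}\partial_{\xi_i}-Q_{\xi_i}\partial_{\xi_j}\big)\,.
\]
These commutators also annihilate $b$ on the cone. As $\beta\ne0$, they span its tangent space at every $\xi\ne0$. That space contains the Euler vector, so $sb=0$ on the cone, a contradiction.

Thus $s=0$. Equation (\ref{first}) now gives $b_p=0$, and (\ref{pb}) gives $d_ib=0$. Hence $D=b$ is a constant. \hfill$\square$

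\section*{Appendix}

It remains to solve $\Delta h=0$, $Dh=\phi$ near a point $(y_0,z_0)$ at which the principal symbol of $D$ is non-zero. The case of order zero is trivial, so let $D$ have order $s\ge1$. Write its normal form as $A+B\partial_z$. Here $A$ and $B$ involve only $y$-derivatives and have orders at most $s$ and $s-1$. Let $a(\eta)$ and $b(\eta)$ be their symbols of these orders at the given point. They are not both zero.

If $h$ is harmonic, with Cauchy data $(h_0,h_1)$ on $z=z_0$, then $Dh$ has Cauchy data $M(h_0,h_1)^T$, where
\[
M=\begin{pmatrix}A&B\\A_z-B\nabla^2&A+B_z\end{pmatrix}.
\]
Introduce also
\[
M'=\begin{pmatrix}A&-B\\B\nabla^2&A\end{pmatrix}.
\]
In the product $MM'$ the terms of order $2s+1$ cancel, and the upper right entry $[B,A]$ has order at most $2s-2$. So $MM'$ has order $2s$. Its principal symbol is triangular, with both diagonal entries equal to $a^2+b^2\,\eta\cdot\eta$. This polynomial is non-zero, because for $m\ge2$ the form $-\eta\cdot\eta$ is not the square of a rational function.

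There is thus a non-characteristic direction, and the Cauchy--Kovalevskaya theorem gives an analytic solution $g$ of $MM'g=(\phi,\phi_z)^T$ near $y_0$. A second application gives a harmonic $h$ with Cauchy data $M'g$. Then $Dh-\phi$ is analytic and harmonic with zero Cauchy data, and so it vanishes.

\end{document}
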